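# Exact Minijet Spectra and the Energy Dependence of the Effective Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Linked Dipole Chain model soft minijets are suppressed relative to the collinear estimate, which mimics a cutoff in $q_\perp$. The existing analytic calculation assumes asymptotic energy and an approximate non-integrated structure function. We remove both assumptions. For collinear vertices we express the inclusive jet cross section exactly, at any energy, through the integrated structure function $F$ alone. On the central plateau, where $F\propto x^{-\lambda}$, the suppression factor is $1-\gamma/[1+\lambda+1/\ln(q_\perp^2/\Lambda^2)]$, with $\gamma=\partial\ln F/\partial\ln q_\perp^2$. Also with full azimuthal dependence and a general splitting weight, we prove that the spectrum per chain, the $E_\perp$-flow and the effective cutoff converge, with corrections falling as a power of $s$. For collinear vertices and $1/z$ splitting we derive the leading correction, and prove that with a soft input the cutoff approaches its limit from below.

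## 1 Introduction

Minijets carry much of the transverse energy in hadronic and nuclear collisions at collider energies. They shape the underlying event and the initial state of a quark-gluon plasma. Their rate is usually estimated from the "naive" expression

$$\frac{d\sigma}{dq_\perp^2}\sim F(x_A,q_\perp^2)\,F(x_B,q_\perp^2)\,\frac{\alpha_s^2(q_\perp^2)}{q_\perp^4},\tag{1}$$

with a cutoff that is tuned to grow with energy, roughly like $s^{0.1}$.

Gustafson and Miu [1] pointed out that eq. (1) counts two partons for every link in a parton chain. Correcting this in the Linked Dipole Chain (LDC) model [2], they found a suppression equivalent to a cutoff near 2 GeV. They argued that this cutoff rises with energy and then saturates. Two problems remain:

i) Their spectrum is computed from the form $x^{-\lambda}\ln^2k_\perp^2$ for the non-integrated structure function. This does not solve the evolution equation, and it does not apply at finite energy.

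ii) Saturation is built into that form. It has to be derived, and so do the rate and direction of the approach.

The evolution equation itself is well studied. Andersson, Gustafson and Kharraziha [3] found numerically that a running coupling gives an isolated leading eigenvalue, and they treated the case of collinear vertices analytically. Ciafaloni, Colferai and Salam [4] reduced such kernels to a Schrödinger problem. We use this idea, and claim no novelty for the solvability of the eigenvalue equation.

Later work on the cutoff has been mainly numerical. The LDC model was simulated for hadronic collisions in [5]. Kotko, Staśto and Strikman [6] found no growing cutoff from off-shell $2\to2$ scattering, while ref. [7] obtains growth from absorption. The mechanism is listed as an open problem in [8]. For fixed coupling, BFKL evolution has recently been formulated as an exact random walk [9]. For a running coupling we use instead the standard transfer operator method of renewal theory (see e.g. [10]).

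In this paper we solve problem i) in eqs. (16), (17) and (20), and problem ii) in eqs. (23) and (24). All results are analytic and concern gluon chains with linear evolution.

## 2 The Linked Dipole Chain Model

Put $\kappa=\ln(k_\perp^2/\Lambda^2)$, $l=\ln(1/x)$ and $L=\ln(s/\Lambda^2)$. A chain between hadrons $A$ and $B$ has $N\ge1$ emitted gluons, which we call jets, and $N+1$ links with $\kappa_i\ge\kappa_0$. Jet $i$ has rapidity $y_i$ and joins links $i$ and $i+1$, whose azimuths differ by $\theta_i$. Define

$$\begin{gathered}m_i=\max(\kappa_i,\kappa_{i+1}),\qquad \Delta_i=|\kappa_i-\kappa_{i+1}|,\qquad l_i^{A,B}=\tfrac12(L-m_i)\mp y_i,\\ \delta_i=y_{i-1}-y_i+\kappa_i-\tfrac12(m_{i-1}+m_i).\end{gathered}\tag{2}$$

The consistency constraint is $\delta_i\ge0$, and in an ordered chain $\delta_i=\ln(1/z)$. With $\bar\alpha=3\alpha_s/\pi$, the weight of the chain is

$$d\sigma_N=\sigma_0\,\mathcal F_0^A(l_1^A,\kappa_1)\,\mathcal F_0^B(l_N^B,\kappa_{N+1})\prod_{i=1}^N\bar\alpha(m_i)\,w_i\,e^{-m_i}dy_i\frac{d\theta_i}{2\pi}\;\prod_{i=2}^Ne^{\kappa_i}p(\delta_i)\;\prod_{i=1}^{N+1}d\kappa_i .\tag{3}$$

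The constant $\sigma_0$ cancels in all ratios. We consider two versions of the vertex between links with transverse momenta $k$ and $k'$.

- **Collinear vertices**, as in [1]: $w=1$ and $q_\perp=\max(k,k')$.
- **Full vertices**, as in [3]: $q_\perp=|\mathbf k-\mathbf k'|$ and $w=\Theta(q_\perp-\min(k,k'))\max(k^2,k'^2)/q_\perp^2$.

In both cases $w\le4$, and its azimuthal average $\bar w(\Delta)$ is continuous and positive. For the other factors we assume the following.

- The coupling $\bar\alpha(\kappa)$ is smooth, positive and non-increasing on $[\kappa_0,\infty)$, and tends to zero. The one-loop case is $\bar\alpha=\alpha_0/\kappa$ with $\kappa_0>0$.
- The splitting weight $p(\delta)\ge0$ vanishes for $\delta<0$, has bounded variation, and tends to 1 as $\delta\to\infty$. A pure $1/z$ pole is $p=1$, and the restriction $z<1/2$ studied in [3] is $p=\Theta(\delta-\ln2)$.
- The input $\mathcal F_0\ge0$ is bounded, piecewise smooth and positive on some open set. It vanishes for $l<0$ and above some $\kappa_s$.

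## 3 Integral equations and asymptotic behavior

Summing eq. (3) over everything on one side of a jet gives the non-integrated structure function $\mathcal F$. Since $l_i^A-l_{i-1}^A=\delta_i+m_{i-1}-\kappa_i$, it satisfies

$$\mathcal F=\mathcal F_0+\bar\alpha\;p\otimes F,\qquad (p\otimes F)(l,\kappa)=\int_0^l d\delta\,p(\delta)F(l-\delta,\kappa),\tag{4}$$

$$\bar\alpha(\kappa)F(l,\kappa)=\int_{\kappa_0}^\infty d\kappa'\,\bar\alpha(m)\,\bar w(\Delta)\,e^{\kappa-m}\,\mathcal F(l+\kappa-m,\kappa'),\tag{5}$$

where $m=\max(\kappa,\kappa')$ and $\Delta=|\kappa-\kappa'|$. Eq. (5) defines the integrated structure function. For $w=p=1$ these are the equations of [1], including the running coupling in the last vertex. For full vertices and $p=1$ they give eq. (12) of [3].

Take the Laplace transform in $l$. With $P(\omega)=\int_0^\infty p\,e^{-\omega\delta}d\delta$ and $a=(1+\omega)/2$,

$$\mathcal F_\omega=\mathcal F_{0,\omega}+T_\omega\mathcal F_\omega,\qquad (T_\omega f)(\kappa)=P(\omega)\int d\kappa'\,\bar\alpha(m)\,\bar w\,e^{-2a(m-\kappa)}f(\kappa').\tag{6}$$

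The substitution $f=e^{a\kappa}\varphi$ turns $T_\omega$ into $P(\omega)S_\omega$, with the symmetric kernel $S_\omega=\bar\alpha(m)\bar we^{-a\Delta}$. This kernel is compact on $L^2(\kappa_0,\infty)$, because its part with $m<M$ is square integrable and the rest has norm $O(\bar\alpha(M))$.

For real $\omega$ the kernel is strictly positive. By the Perron–Frobenius theorem [11], its norm $r(\omega)$ is then a simple eigenvalue with a positive eigenfunction. The product $Pr$ decreases continuously and strictly from $\infty$ to 0 on $\omega>0$. Thus there is a unique $\lambda>0$ with

$$P(\lambda)\,r(\lambda)=1.\tag{7}$$

Let $\varphi$ be the eigenfunction at $\omega=\lambda$, with $\int\varphi^2=1$, and define

$$d\pi=P(\lambda)\,\bar\alpha(m)\,w\,e^{-a\Delta}\varphi(\kappa)\varphi(\kappa')\,d\kappa\,d\kappa'\frac{d\theta}{2\pi},\qquad \bar\ell=-\frac{P'(\lambda)}{P(\lambda)}+\frac12\langle\Delta\rangle .\tag{8}$$

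Here $\pi$ is a probability distribution in which both $\kappa$ and $\kappa'$ have density $\varphi^2$, and $\langle\cdot\rangle$ denotes its average. In Appendix A we prove that for some $0<\epsilon<\lambda$, uniformly in all real $l$ and $\kappa\ge\kappa_0$,

$$\mathcal F=c\,e^{\lambda l+a\kappa}\varphi(\kappa)+O\big(e^{(\lambda-\epsilon)l+\kappa/8}\big),\qquad c=\frac1{\bar\ell}\int dl\,d\kappa\,e^{-\lambda l-a\kappa}\varphi\,\mathcal F_0>0,\tag{9}$$

and that $e^{a\kappa}\varphi=O(e^{\kappa/8})$. Inserting this in eq. (5) gives the same expansion for $\bar\alpha F$, with $c$ replaced by $c/P(\lambda)$. The uniformity in $\kappa$ will let us control the $E_\perp$-flow.

For collinear vertices the eigenvalue equation reads $\varphi=P(\bar\alpha\psi+b)$, where

$$\psi=\int_{\kappa_0}^\kappa d\kappa'\,e^{-a(\kappa-\kappa')}\varphi(\kappa'),\qquad b=\int_\kappa^\infty d\kappa'\,\bar\alpha(\kappa')\,e^{-a(\kappa'-\kappa)}\varphi(\kappa').\tag{10}$$

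Differentiation gives

$$\psi'=\varphi-a\psi,\qquad b'=ab-\bar\alpha\varphi,\qquad \varphi'=a\varphi-U\psi,\qquad U\equiv P\,(2a\bar\alpha-\bar\alpha'),\tag{11}$$

and therefore

$$\psi''=(a^2-U)\psi,\qquad \psi(\kappa_0)=0.\tag{12}$$

Conversely, a decaying solution of eq. (12) gives back eq. (10) on integration.

For the one-loop coupling, eq. (12) is Whittaker's equation in $u=2a\kappa$, with indices $\eta=\alpha_0P$ and $\mu=\sqrt{1/4-\eta}$. For these indices the recurrence relation [12] is $u(W_{\eta,\mu}'+\frac12W_{\eta,\mu})=\eta W_{\eta,\mu}+\eta^2W_{\eta-1,\mu}$. Up to a common factor we get

$$\psi=W_{\eta,\mu}(u),\qquad \varphi=\frac\eta\kappa\big[W_{\eta,\mu}(u)+\eta W_{\eta-1,\mu}(u)\big].\tag{13}$$

The power $\lambda$ is the largest $\omega$ for which $W_{\eta,\mu}((1+\omega)\kappa_0)=0$.

## 4 Inclusive Jet Cross Section

In [1] the chain is cut around a link, which leads to three cases. We cut it at a vertex, as in the usual $k_\perp$-factorized formula [13], so that each jet is counted once. Eq. (3) gives

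$$d\sigma_{\rm jet}=\sigma_0\,\bar\alpha(m)\,w\,e^{-m}\,\mathcal F^A(l^A,\kappa)\,\mathcal F^B(l^B,\kappa')\,dy\,d\kappa\,d\kappa'\frac{d\theta}{2\pi}.\tag{14}$$

The naive estimate places a jet at each end of a link, with the transverse momentum of that link. Integrating over the rapidity of the other end, we get the precise form of eq. (1):

$$\frac{d\sigma_{\rm naive}}{dy\,d\kappa}=\sigma_0\,\bar\alpha^2e^{-\kappa}\big[F^A\,(p\otimes F^B)+(p\otimes F^A)\,F^B\big].\tag{15}$$

Here $\kappa=\ln(q_\perp^2/\Lambda^2)$ and $x_{A,B}=q_\perp e^{\pm y}/\sqrt s$. For $F\propto x^{-\lambda}$ and $p=1$ this is the naive cross section of [1].

Consider first collinear vertices. One of the two links in eq. (14) carries the transverse momentum of the jet, and the integral over the other gives $G=\int_{\kappa_0}^\kappa d\kappa'\,\mathcal F$. The spectrum is thus $\sigma_0\bar\alpha e^{-\kappa}(G^A\mathcal F^B+\mathcal F^AG^B)$. Above the input scale, $\kappa>\kappa_s$, eq. (4) turns this into

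$$\boxed{\;\frac{d\sigma_{\rm jet}}{dy\,d\kappa}=\sigma_0\,\bar\alpha^2e^{-\kappa}\big[G^A\,(p\otimes F^B)+(p\otimes F^A)\,G^B\big].\;}\tag{16}$$

For $\kappa<\kappa_s$ one adds $\sigma_0\bar\alpha e^{-\kappa}(G^A\mathcal F_0^B+\mathcal F_0^AG^B)$, which comes from the ends of the chain and is negligible on the plateau.

We can recover $G$ from $F$. The transform of eq. (5) is

$$F_\omega-G_\omega=\frac1{\bar\alpha(\kappa)}\int_\kappa^\infty d\kappa'\,\bar\alpha(\kappa')\,e^{-(1+\omega)(\kappa'-\kappa)}\mathcal F_\omega(\kappa').$$

When we differentiate, the boundary term cancels against $\partial_\kappa G_\omega=\mathcal F_\omega$. This leaves $\partial_\kappa F_\omega=(1+\omega+\beta)(F_\omega-G_\omega)$, with $\beta=-\bar\alpha'/\bar\alpha$. In $x$-space,

$$\boxed{\;G(x,q_\perp^2)=F(x,q_\perp^2)-\int_x^1\frac{dx'}{x'}\Big(\frac x{x'}\Big)^{1+\beta}\frac{\partial F(x',q_\perp^2)}{\partial\ln q_\perp^2}.\;}\tag{17}$$

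Eqs. (16) and (17) hold at every energy and rapidity. They need $F$ and its scaling violation only at the scale of the jet. Since $0\le G\le F$, eq. (16) never exceeds the naive estimate.

Next let $s\to\infty$ at fixed $y$, for either kind of vertex. Each chain has exactly one last jet. The chain cross section $\sigma_{\rm ch}=\sum_N\sigma_N$ is therefore the integral of eq. (14) with $\mathcal F^B$ replaced by $\mathcal F_0^B$. Using eq. (9), $l^A+l^B=L-m$ and the eigenvalue equation, we find

$$\sigma_{\rm ch}=\sigma_0\,c_Ac_B\,\frac{\bar\ell}{P(\lambda)}\,e^{\lambda L}\,\big[1+O(e^{-\epsilon L})\big].\tag{18}$$

The leading terms of eqs. (14) and (15) then give

$$\frac{d\sigma_{\rm jet}}{\sigma_{\rm ch}}\to\frac{dy\,d\pi}{\bar\ell},\qquad \frac1{\sigma_{\rm ch}}\frac{d\sigma_{\rm naive}}{dy\,d\kappa}\to\frac{2\varphi^2}{\bar\ell}.\tag{19}$$

After integration over the softer link, the terms containing a remainder from eq. (9) contribute at most ${\rm const}\cdot e^{-\epsilon L/2}e^{-(3/4+\lambda-\epsilon)m}$ to these ratios, with $m=\kappa$ in the naive case. This remains integrable when multiplied by $q_\perp\le2\Lambda e^{m/2}$. Thus eq. (19) also holds for the number of jets and for their $E_\perp$, in any $q_\perp$-range, with a uniform error $O(s^{-\epsilon/2})$.

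### Results

*The suppression factor.* For collinear vertices the ratio of the true to the naive spectrum on the plateau is $R=G/F=P\bar\alpha\psi/\varphi$. This is the quantity called $h/h_{\rm naive}$ in [1]. Eqs. (17) and (13) give

$$\boxed{\;R=1-\frac{\partial\ln F/\partial\ln q_\perp^2}{1+\lambda+\beta}=\frac{W_{\eta,\mu}(u)}{W_{\eta,\mu}(u)+\eta\,W_{\eta-1,\mu}(u)},\qquad u=(1+\lambda)\kappa.\;}\tag{20}$$

The first form holds for any coupling. The second holds for the one-loop coupling, where $\beta=1/\kappa$. The spectrum per chain, including its normalization, is $dn/dy\,d\kappa=2R\varphi^2/\bar\ell$.

Since $W_{\eta,\mu}\sim u^\eta e^{-u/2}$, we have for large $\kappa$

$$R=1-\frac{\eta}{(1+\lambda)\kappa}+O(\kappa^{-2}).$$

Ref. [1] takes $\eta=3$, and expanding the formulae in its appendix gives $9/4$ in place of $\eta$ in this expression. The exact solution of the same equation thus has a leading suppression which is larger by one third.

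*Multiplicity and transverse energy.* For both kinds of vertex, eq. (19) gives

$$\frac{dn}{dy}=\frac1{\bar\ell}=\frac12\frac{dn_{\rm naive}}{dy},\qquad \frac{dE_\perp}{dy}=\frac{\langle q_\perp\rangle}{\bar\ell},\qquad \frac{dE_{\perp,\rm naive}}{dy}=\frac{\langle k+k'\rangle}{\bar\ell}.\tag{21}$$

These are finite because $\varphi=O(e^{(1/8-a)\kappa})$. For $p=1$ we have $\bar\ell>1/\lambda$, so jets softer than $q$ carry less than $\lambda q$ per chain and unit rapidity. This bound holds for every $\lambda$, while the small-$q_\perp$ argument in [1] needs $\lambda<1/2$.

For full vertices $q_\perp$ exceeds both $\min(k,k')$ and $|k-k'|$, and hence $(k+k')/3$. It is also less than $k+k'$. Therefore

$$\frac13<\frac{dE_\perp/dy}{dE_{\perp,\rm naive}/dy}<1.\tag{22}$$

For collinear vertices the lower bound is $1/2$.

*The effective cutoff.* As in [1], define $q_{\min}(s,y)$ so that the naive $E_\perp$-flow above $q_{\min}$ equals the whole true flow. In the limit (19) the condition on $q_\infty=\Lambda e^{\kappa_\infty/2}$ is

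$$2\Lambda\int_{\kappa_\infty}^\infty d\kappa\,e^{\kappa/2}\varphi^2=\langle q_\perp\rangle .$$

By eq. (22) this has a unique solution with $\kappa_0<\kappa_\infty<\infty$. The left side has a nonzero derivative there, and the finite-energy corrections to both sides are uniformly $O(s^{-\epsilon/2})$. Hence

$$\boxed{\;q_{\min}(s,y)=q_\infty+O(s^{-\epsilon/2}).\;}\tag{23}$$

The limit depends neither on $y$ nor on the colliding hadrons. No choice of coupling, splitting weight or input allowed in section 2 can therefore give a cutoff that keeps growing as a power of $s$.

For the model of [1], with $w=p=1$ and a one-loop coupling, we can find the correction. The values of $\omega>0$ for which eq. (12) has a decaying solution form a sequence $\lambda=\lambda_0>\lambda_1>\dots$, and the second eigenfunction $\varphi_1$ has a single zero $\kappa_*>\kappa_0$. In Appendix B we prove these statements and show that, for identical hadrons,

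$$\boxed{\;q_{\min}(s,y)=q_\infty-C\Big(\frac{\Lambda^2}s\Big)^{d}\cosh(2dy)+o(s^{-d}),\qquad d=\frac{\lambda_0-\lambda_1}2,\;}\tag{24}$$

with $C>0$ for every input that is soft in the sense $\kappa_s\le\kappa_*$. The cutoff then approaches its limit from below, and to this order it is largest at central rapidity.

As an indication of the size of $d$, the numerical eigenvalues reported in [3] for $\kappa_0=1$ are $0.4\alpha_0$ and $0.2\alpha_0$, with $\alpha_0=12/11$. They refer to full vertices, and would correspond to a slow approach with $d\approx0.1$.

## 5 Conclusions

The minijet spectrum of the LDC model can be obtained without an ansatz for the structure function. For collinear vertices, the correction to the naive formula at any energy amounts to subtracting a scaling violation from one of the two structure functions. On the plateau this gives the closed form (20).

Saturation of the effective cutoff follows from positive chain weights and a coupling that tends to zero. It holds also for full vertices. The linear chain dynamics can give a transient rise, eq. (24), but a lasting power growth needs physics outside eq. (3), such as absorption [7].

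We have not included quark links or exact energy-momentum conservation, and we give no new numerical value for $q_\infty$. Eq. (24) is proved only for $w=p=1$. Our densities are per chain, and densities per event require in addition the mean number of chains [5].

## Appendix

### A. Proof of eq. (9)

Let $X$ be the space of measurable functions with finite norm $\sup e^{-\kappa/8}|f|$. For ${\rm Re}\,\omega>0$, splitting the integral in eq. (6) at $\kappa'=\kappa$ gives

$$e^{-\kappa/8}|T_\omega f|\le4\,|P(\omega)|\,\bar\alpha(\kappa)\,\big(8+\tfrac87\big)\,\|f\|.$$

The right side tends to zero at large $\kappa$. The image of the unit ball is also locally equicontinuous, since the kernel is continuous and decays exponentially in $\kappa'$. By the Arzelà–Ascoli theorem $T_\omega$ is compact on $X$.

The operator is analytic in $\omega$, and a partial integration gives $P(\omega)=O(1/|\omega|)$. Thus $1-T_\omega$ is invertible for large $|\omega|$. The analytic Fredholm theorem [11] states that the inverse of such a family is meromorphic, with poles exactly where $1-T_\omega$ has a null vector. Only finitely many poles lie in any half-plane ${\rm Re}\,\omega\ge{\rm const}>0$.

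A null vector $f\in X$ gives $e^{-a\kappa}f\in L^2$, which is a fixed vector of $P(\omega)S_\omega$. For ${\rm Re}\,\omega\ge\lambda$ and $\omega\ne\lambda$ this is impossible, because

$$\|P(\omega)S_\omega\|\le|P(\omega)|\,r({\rm Re}\,\omega)<P(\lambda)\,r(\lambda)=1.$$

Hence for some $0<\epsilon<\lambda$ the only possible pole with ${\rm Re}\,\omega\ge\lambda-\epsilon$ is at $\lambda$.

At $\omega=\lambda$ the functional $\tilde f(g)=\int e^{-a\kappa}\varphi\,g$ is bounded on $X$ and vanishes on the range of $1-T_\lambda$. By the Fredholm alternative there is then a null vector in $X$. As $r(\lambda)$ is simple, this vector is proportional to $f=e^{a\kappa}\varphi$, which proves $f\in X$.

Since $\tilde f(f)=1\ne0$, the eigenvalue 1 is algebraically simple. First-order perturbation theory gives its derivative with respect to $\omega$ as

$$\tilde f(\partial_\omega T_\omega f)=P'/P-\langle m-\kappa\rangle=-\bar\ell .$$

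The pole is therefore simple, and the residue of $\mathcal F_\omega$ is $f\,\tilde f(\mathcal F_{0,\lambda})/\bar\ell=cf$.

Finally write

$$\mathcal F_\omega=\mathcal F_{0,\omega}+T_\omega\mathcal F_{0,\omega}+T_\omega^2(1-T_\omega)^{-1}\mathcal F_{0,\omega}.$$

In $l$-space the first two terms are $O(1+l)$. The third is $O(|\omega|^{-2})$ in $X$, so its inversion contour can be moved to ${\rm Re}\,\omega=\lambda-\epsilon$. This gives eq. (9) for $l\ge0$. For $l<0$ it holds because $\mathcal F=0$ and $e^{\lambda l}\le e^{(\lambda-\epsilon)l}$.

### B. Proof of eq. (24)

Here $P=1/\omega$ and $\bar\alpha=\alpha_0/\kappa$, so that $U=\bar\alpha+(\bar\alpha-\bar\alpha')/\omega$.

*The poles.* Multiply eq. (12) by $\psi^*$, integrate, and take the imaginary part:

$${\rm Im}\,\omega\int\Big[\frac{1+{\rm Re}\,\omega}2+\frac{\bar\alpha-\bar\alpha'}{|\omega|^2}\Big]|\psi|^2=0.$$

All poles with ${\rm Re}\,\omega>0$ are thus real. The Dirichlet operator $-\partial_\kappa^2+a^2-U$ has an attractive Coulomb tail and hence infinitely many levels. Each level increases strictly with $\omega$, from $-\infty$ to positive values. The $n$th level therefore crosses zero once, at $\lambda_n$, and by Sturm's theorem $\psi_n$ has $n$ interior zeros.

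An index $n$ will denote quantities at $\omega=\lambda_n$, with signs chosen so that $\varphi_n(\kappa_0)>0$. By eq. (13), $\psi_n$, $\varphi_n$ and $b_n$ decay like $e^{-a_n\kappa}$ up to powers. Note that $a_0-a_1=d$.

Eq. (11) gives $(e^{-a_1\kappa}\varphi_1)'=-U_1e^{-a_1\kappa}\psi_1$. So $e^{-a_1\kappa}\varphi_1$ starts positive, decreases up to the zero of $\psi_1$, and then increases to 0. It follows that $\varphi_1$ has exactly one zero $\kappa_*$.

The residues follow as in Appendix A. With $\int\varphi_n^2=\int U_n\psi_n^2$, $\int\varphi_n\psi_n=a_n\int\psi_n^2$ and $b_n=\lambda_n\varphi_n-\bar\alpha\psi_n$, we find

$$N_n\equiv-\tilde f_n(\partial_\omega T_\omega f_n)=\frac1{\lambda_n}\int(\varphi_n^2+b_n\psi_n)=\int\Big[a_n+\frac{\bar\alpha-\bar\alpha'}{\lambda_n^2}\Big]\psi_n^2>0.$$

Each pole is simple, with coefficient $c_n=N_n^{-1}\int dl\,d\kappa\,e^{-\lambda_nl-a_n\kappa}\varphi_n\mathcal F_0$. In particular $c_1>0$ when $\kappa_s\le\kappa_*$.

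*The first correction.* Move the contour to a line between $\lambda_2$ and $\lambda_1$, and insert the result in eqs. (14) and (15). Apart from the common factor $\sigma_0c_0^2e^{\lambda_0L}$, the two spectra become

$$\begin{aligned}\text{jet:}\quad&2\bar\alpha\varphi_0\psi_0+\zeta\,\bar\alpha(\varphi_0\psi_1+\varphi_1\psi_0),\\ \text{naive:}\quad&2\lambda_0\varphi_0^2+\zeta\,(\lambda_0+\lambda_1)\varphi_0\varphi_1,\end{aligned}$$

with $\zeta=2(c_1/c_0)e^{-dL}\cosh(2dy)$. The omitted terms are bounded by $o(e^{-dL})\,e^{-3\kappa/4}$, as in section 4. Linearizing the definition of $q_{\min}$ gives eq. (24), with

$$C=-\frac{c_1}{c_0}\frac{\Lambda\,D}{2\lambda_0\,\varphi_0^2(\kappa_\infty)},$$

$$D=\int d\kappa\,e^{\kappa/2}\big[\Theta(\kappa-\kappa_\infty)(\lambda_0+\lambda_1)\varphi_0\varphi_1-\bar\alpha(\varphi_0\psi_1+\varphi_1\psi_0)\big].$$

It remains to show that $D<0$. We use $R=\bar\alpha\psi_0/(\lambda_0\varphi_0)$, which lies in $(0,1)$ for $\kappa>\kappa_0$, and two inequalities.

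*First inequality.* We claim that for $\kappa>\kappa_0$

$$Z\equiv\lambda_0\varphi_0\psi_1-\lambda_1\varphi_1\psi_0=b_0\psi_1-b_1\psi_0>0.$$

From eq. (11), $Z'=d\,(b_0\psi_1+b_1\psi_0+2\varphi_0\varphi_1)$. This can be written in two ways:

$$(e^{d\kappa}Z)'=2d\,e^{d\kappa}(\varphi_0\varphi_1+b_0\psi_1),\qquad (e^{-d\kappa}Z)'=2d\,e^{-d\kappa}(\varphi_0\varphi_1+b_1\psi_0).$$

Below $\kappa_*$, both $\varphi_1$ and $\psi_1$ are positive by eq. (10). The first form and $Z(\kappa_0)=0$ then give $Z>0$ up to $\kappa_*$. Above $\kappa_*$, both $\varphi_1$ and $b_1$ are negative. The second form and $Z(\infty)=0$ give $Z>0$ there as well.

*Second inequality.* We claim that $\rho=\varphi_1/\varphi_0$ is strictly decreasing, that is, $H=\varphi_1'\varphi_0-\varphi_0'\varphi_1<0$. Eq. (11) implies

$$\varphi_n''=(a_n^2-U_n)\varphi_n+\nu_n(a_n\varphi_n-\varphi_n'),\qquad \nu_n=-\frac{U_n'}{U_n}=\frac1\kappa+\frac1{\kappa(2a_n\kappa+1)}.$$

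We also have $a_0\varphi_0-\varphi_0'=(2a_0+1/\kappa)R\varphi_0$ and $\nu_1-\nu_0=2d/[(2a_0\kappa+1)(2a_1\kappa+1)]$. Together these give

$$U_1\Big(\frac H{U_1}\Big)'=\varphi_0\varphi_1\Big\{(a_1^2-a_0^2)+(U_0-U_1)+d\Big[\frac{2R}{\kappa(2a_1\kappa+1)}-\nu_1\Big]\Big\}.$$

Each of the three terms in braces is negative. At $\kappa_0$ we have $H=-d\,\varphi_0\varphi_1<0$. So $H/U_1$ starts negative, decreases up to $\kappa_*$, and then increases to its limit 0. It is therefore negative everywhere.

*The sign.* The first inequality gives $\bar\alpha(\varphi_0\psi_1+\varphi_1\psi_0)>(\lambda_0+\lambda_1)R\,\varphi_0\varphi_1$. The definition of $\kappa_\infty$ states that $\int e^{\kappa/2}\varphi_0^2\,[\Theta(\kappa-\kappa_\infty)-R]=0$, so we may subtract a constant from $\rho$. Thus

$$D<(\lambda_0+\lambda_1)\int d\kappa\,e^{\kappa/2}\varphi_0^2\,\big[\Theta(\kappa-\kappa_\infty)-R\big]\big[\rho(\kappa)-\rho(\kappa_\infty)\big].$$

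By the second inequality the two brackets have opposite signs on each side of $\kappa_\infty$. Hence $D<0$, and $C>0$ whenever $c_1>0$.
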